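\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Zeros of odd period polynomials]{The zeros of odd period polynomials are governed by one arc of the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey, Farmer and Imamoglu proved that the odd period polynomial of a Hecke cusp form has only 5 zeros off the unit circle. We show that this holds for every real cusp form of weight $k$ whose coefficients are within a factor $2^{k/2-12}$ of Deligne's bound, a factor which is optimal up to a constant, and we find the asymptotic proportion of real cusp forms for which it fails. For Hecke eigenforms we find all the zeros that are roots of unity or algebraic integers. For arbitrary real cusp forms we determine, in every weight, the possible numbers of zeros on the circle.
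\end{abstract}

\maketitle

\section{Introduction}

Let $\cS_k$ be the space of cusp forms of even weight $k$ for $\operatorname{PSL}(2,\Z)$, and suppose that its dimension $d$ is positive. Put $\rho=e^{\pi i/3}$. By the valence formula, a nonzero $f\in\cS_k$ has $d-1$ inequivalent zeros besides those forced at $i$, $\rho$ and the cusp. Once that many have been found, there can be no others. F.K.C. Rankin and Swinnerton-Dyer \cite{RSD} used this principle to locate all the zeros of the Eisenstein series, by counting sign changes on the arc
$$\cA=\{e^{i\theta}:\ \pi/3<\theta<\pi/2\}.$$
Here we show that odd period polynomials obey a similar principle, with the same arc.

Write $w=k-2$ and $h=w/2$. For $f(z)=\sum_{n\ge1}a(n)e^{2\pi inz}$ in $\cS_k$, with $L$-function $L_f(s)=\sum a(n)n^{-s}$, the odd period polynomial is $r_f^-=(-1)^{h-1}w!\,(2\pi)^{-w-1}p_f$, where
$$p_f(z)=\sum_{j=0}^{h-1}(-1)^j\frac{(2\pi z)^{2j+1}}{(2j+1)!}L_f(w-2j).$$
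Let $W^-$ be the space of odd polynomials $P$ of degree less than $w$ which satisfy the period relations. For odd $P$ these can be written
\begin{equation}\label{rel}
P(z)=z^wP(1/z),\qquad P(z)=P(z-1)+z^wP(1/z-1).
\end{equation}
We call $f$ \emph{real} if all $a(n)$ are real. We use the following classical result (see \cite{KZ}).

\begin{nonumtheorem}[Eichler--Shimura]
The map $f\mapsto p_f$ is an isomorphism from $\cS_k$ onto $W^-$. Real forms correspond to real polynomials.
\end{nonumtheorem}

Zeros are counted with multiplicity unless they are called distinct, and $N(f)$ denotes the number of zeros of $r_f^-$ on the unit circle. Our starting point is

\begin{nonumtheorem}[Conrey, Farmer and Imamoglu \cite{CFI}]
For a Hecke eigenform $f\in\cS_k$, the only zeros of $r_f^-$ off the unit circle are simple zeros at $0$, $\pm\frac12$, $\pm2$, so that $N(f)=k-8$. The zeros at $\pm1$ are double.
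\end{nonumtheorem}

The analogue for the full period polynomial is due to El-Guindy and Raji \cite{ER}, and in higher level to Jin, Ma, Ono and Soundararajan \cite{JMOS}. Odd period polynomials of newforms of higher level were treated by Choi \cite{Ch} and by Ko, Mackenzie, Ross and Xue \cite{KMRX}. For interlacing see \cite{KMX} and \cite{J}. Craig and Raji \cite{CR} went beyond eigenforms in the case of the full period polynomial. They showed that for $k\ge180$ its zeros stay on the circle if Deligne's bound is weakened by a small multiple of $2^{k/4}$, and that a random cusp form has this property with positive probability.

For the odd period polynomial we find the true threshold. Let $\sigma_0(n)$ be the number of divisors of $n$.

\begin{theorem}\label{th:main}
Let $f\in\cS_k$ be real and nonzero. If $k\ge24$, assume that
\begin{equation}\label{hyp}
|a(n)|\le 2^{k/2-12}\,\sigma_0(n)\,n^{(k-1)/2}\,|a(1)|\qquad(n\ge2).
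\end{equation}
Then $r_f^-$ vanishes to order exactly one at $0,\pm\frac12,\pm2$ and exactly two at $\pm1$. Its other $k-12$ zeros are simple and lie on the unit circle, and exactly $d-1$ of them lie on $\cA$.

For every sufficiently large $k$, there is a real $f\in\cS_k$ with $N(f)<k-8$ which satisfies \eqref{hyp} with $2^{k/2}$ in place of $2^{k/2-12}$.
\end{theorem}

Hecke eigenforms satisfy \eqref{hyp} by Deligne's bound $|a(n)|\le\sigma_0(n)n^{(k-1)/2}|a(1)|$ \cite{D}. Thus Theorem \ref{th:main} contains the theorem of \cite{CFI}, and our proof does not need the numerical verification for $k\le80$ made there. For eigenforms we can also strengthen the conclusion.

\begin{theorem}\label{th:roots}
Let $f\in\cS_k$ be a Hecke eigenform. The roots of unity at which $r_f^-$ vanishes are precisely
$$\pm1,\qquad \pm i\ \text{ if }k\equiv2\bmod4,\qquad \pm\rho,\ \pm\bar\rho\ \text{ if }k\equiv2\bmod6.$$
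Apart from these and $0,\pm2$, no zero of $r_f^-$ is an algebraic integer.
\end{theorem}

It was observed in \cite{CFI} that a general cusp form may have further zeros off the circle. The next two theorems say how often this happens, and how many such zeros there can be.

\begin{theorem}\label{th:random}
Choose $f$ uniformly at random among the real forms in $\cS_k$ of Petersson norm $1$. As $k\to\infty$,
$$\Pr\big(N(f)\ne k-8\big)\sim\frac{2\sqrt2}{\pi}\big(\cosh2\pi+\cosh\pi\sqrt3\,\big)\,2^{-k/2}.$$
\end{theorem}

\begin{theorem}\label{th:valence}
Let $f\in\cS_k$ be any nonzero real form. Suppose that $r_f^-$ has $m_1$ zeros on $\cA$ and $m_2$ zeros in $\cF=\{z:\ \Im z>0,\ |z|>1,\ |\Re z|\le\frac12\}$. Then $m_1+m_2\le d-1$ and
\begin{equation}\label{val}
N(f)\ge k-8d+8m_1+4m_2.
\end{equation}
For each pair $m_1,m_2\ge0$ with $m_1+m_2\le d-1$ there is a real form for which equality holds. The values taken by $N(f)$ on the nonzero real forms of weight $k$ are exactly
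$$k-8d,\quad k-8d+4,\quad\dots,\quad k-8.$$
\end{theorem}

Since $d\le k/12$, at least $k/3$ zeros always lie on the circle, and the constant $1/3$ is best possible. At the other extreme, $d-1$ zeros on $\cA$ force all the nontrivial zeros onto the circle. This is how the other theorems make use of Theorem \ref{th:valence}, whose proof needs only the period relations.

The comparison of $p_f$ with $\sin2\pi z+z^w\sin(2\pi/z)$ comes from \cite{CFI}, and zeros are counted by following an argument along the circle in \cite{JMOS} and \cite{KMRX}. We use both ideas. The gain comes from working on $\cA$, where $\sin2\pi z$ is large, and from using an exact formula in terms of Eichler integrals.

Condition \eqref{hyp} also holds for nonnegative combinations of normalized eigenforms. Up to sign these include the forms $R_n$ of \cite{KZ} with $n$ even, which are discussed in \cite{CFI}. Theorem \ref{th:roots} is the cuspidal counterpart of a theorem of Murty, Smyth and Wang \cite{MSW}, who found the roots of unity among the zeros of the Ramanujan polynomials. One would like to know that $p_f/p_f'(0)$, with its rational and cyclotomic zeros removed, is irreducible over the coefficient field of the eigenform $f$. We have not been able to prove this.

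\section{Period polynomials of real cusp forms}

Every $P\in W^-$ has the trivial zeros found in \cite{CFI}. Indeed $P(0)=0$, and taking $z=1$ and $z=2$ in \eqref{rel} gives $P(1)=0$ and $P(2)=-P(2)$. Differentiating the first relation gives $P'(1)=0$. The nonzero zeros are permuted by the maps $z\mapsto\pm z^{\pm1}$. We use the dimension formula in the form
\begin{equation}\label{dim}
d=\Big\lfloor\frac{h-1}2\Big\rfloor-\Big\lfloor\frac h3\Big\rfloor=\#\Big\{j\in\Z:\ \frac h3<j<\frac h2\Big\}.
\end{equation}

The first lemma is in the spirit of the rules of Descartes and de Gua for polynomials with missing terms. Let $\omega=\rho^2$. A polynomial $A(u)=\sum c_ju^j$ has $c_j=0$ for all $j\equiv h\bmod3$ if and only if
\begin{equation}\label{gap}
A(u)+\omega^{-h}A(\omega u)+\omega^hA(\bar\omega u)=0.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $A(u)=\sum_{j=s}^tc_ju^j$ be a real polynomial satisfying \eqref{gap}, with $c_sc_t\ne0$. Let $g$ be the number of $j\equiv h\bmod3$ with $s<j<t$. If $A$ has $\nu$ positive zeros and $\ell$ zeros in the sector $0<\arg u<2\pi/3$, then
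$$\nu+\ell\ge g.$$
If equality holds and $A$ has no zero on the ray $\arg u=2\pi/3$, then the positive zeros are simple.
\end{lemma}

\begin{proof}
Suppose that $A(\omega x)=0$ for some $x>0$. Then $A(\bar\omega x)=0$, and $A(x)=0$ by \eqref{gap}. The quotient $A(u)/(u^3-x^3)$ again satisfies \eqref{gap}. It has the same $\ell$, while $\nu$ and $g$ both drop by one. So we may assume that $A$ has no zero on the ray, and also that $c_s>0$.

For $x>0$ let $\varphi(x)$ be a continuous argument of $\omega^{-h}A(\omega x)$, with $\varphi(0+)=2\pi(s-h)/3$. As $x$ goes from $0$ to $\infty$, a negative zero of $A$ contributes $2\pi/3$ to the change in $\varphi$, and a positive zero contributes $-\pi/3$. A nonreal conjugate pair contributes $-2\pi/3$ if it lies in $|\arg u|<2\pi/3$, and $4\pi/3$ otherwise. Hence
$$\varphi(\infty)=2\pi(t-h)/3-\pi\nu-2\pi\ell.$$
Neither $s$ nor $t$ is congruent to $h$ modulo $3$. Therefore exactly $2g$ odd multiples of $\pi/2$ lie between $2\pi(s-h)/3$ and $2\pi(t-h)/3$, namely $2\pi(j-h)/3\pm\pi/2$ for the $j$ counted by $g$. So $\varphi$ passes through at least $2g-\nu-2\ell$ odd multiples of $\pi/2$.

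By \eqref{gap} we have $A(x)=-2\Re\big(\omega^{-h}A(\omega x)\big)$. The number $\nu'$ of distinct positive zeros therefore satisfies $\nu\ge\nu'\ge2g-\nu-2\ell$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:mob}
Let $P\in W^-$ be real, and put
$$x=\rho^{1/2}+\rho^{-1/2}u,\qquad y=\rho^{-1/2}+\rho^{1/2}u,\qquad A(u)=y^wP(x/y),$$
where $\rho^{1/2}=e^{\pi i/6}$. Then $A$ is a real polynomial satisfying \eqref{gap}.
\end{lemma}

\begin{proof}
The real binary form $P(x,y)=y^wP(x/y)$ is symmetric and odd in each variable, and \eqref{rel} gives
$$P(x,y)=P(x-y,y)+P(y-x,x).$$
For real $u$ we have $y=\bar x$, so $A(u)$ is real. Replacing $u$ by $\omega u$ changes $(x,y)$ into $\rho(y,y-x)$, and replacing $u$ by $\bar\omega u$ changes it into $\bar\rho(x-y,x)$. Since $\rho^w=\omega^h$, we get
$$\omega^{-h}A(\omega u)=-P(x-y,y),\qquad \omega^hA(\bar\omega u)=-P(y-x,x),$$
which proves \eqref{gap}.
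\end{proof}

\begin{proof}[Proof of Theorem \ref{th:valence}]
Let $P=p_f$. Let $\mu$, $s$, $v$ be its orders of vanishing at $0$, $\rho$, $i$. Let $\nu$ be the number of its zeros $e^{i\theta}$ with $|\theta|<\pi/3$, and $\ell$ the number of its zeros in the region $|z|>1$, $\Re z>\frac12$. The degree of $P$ is $w-\mu$, so the symmetries $z\mapsto\pm z^{\pm1}$ give
\begin{equation}\label{count}
N(f)=2\nu+4s+4m_1+2v,\qquad w=N(f)+4\ell+4m_2+2\mu.
\end{equation}
Here $\mu$ is odd, and $\ell\ge1$ because $P(2)=0$. Thus
\begin{equation}\label{upper}
N(f)\equiv k\bmod4,\qquad N(f)\le k-8-4m_2.
\end{equation}

The map $z=x/y=(\rho+u)/(1+\rho u)$ sends $u=0,\infty,1,\omega,\rho$ to $z=\rho,\bar\rho,1,\infty,2$. So it sends the positive axis to the arc $|\theta|<\pi/3$, the ray $\arg u=2\pi/3$ to $\{\Re z=\frac12,\ |z|>1\}\cup\{\infty\}$, and the sector between them to the region defining $\ell$. The polynomial $A$ of Lemma \ref{lem:mob} has order $s$ at $0$ and degree $w-s$. In particular $s\not\equiv h\bmod 3$, and Lemma \ref{lem:gap} gives
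$$\nu+\ell\ge g=2\lfloor(h-s)/3\rfloor+1.$$

Let $v_0=1$ if $h$ is even and $v_0=0$ otherwise. Since $P(i)=i^wP(-i)$, we have $v\ge v_0$. By \eqref{dim},
\begin{equation}\label{kappa}
\kappa:=g+2s+v-(h-2d)=2\Big(\Big\lfloor\frac{h+2s}3\Big\rfloor-\Big\lfloor\frac h3\Big\rfloor\Big)+(v-v_0)\ge0.
\end{equation}
The first equation in \eqref{count} now gives $N(f)\ge w-4d+4m_1+2\kappa-2\ell$. Doubling this and eliminating $\ell$ by the second equation, we obtain
\begin{equation}\label{lower}
N(f)\ge k-8d+8m_1+4m_2+4\kappa+2(\mu-1).
\end{equation}
This proves \eqref{val}, and comparison with \eqref{upper} gives $m_1+m_2\le d-1$.

Conversely, let $m_1,m_2,j\ge0$ have sum $d-1$. We ask that a real $P\in W^-$ vanish at $m_1$ given points of $\cA$, at $m_2$ given points $iy$ with $y>1$, and at the $j$ integers $3,\dots,j+2$. Each of these is one real linear condition, because $z^{-h}P(z)$ is real on the unit circle and $P(iy)$ is purely imaginary. So there is a nonzero solution $P=p_f$. By \eqref{rel} it also vanishes at $t/(t-1)$ for $t=3,\dots,j+2$. Hence $\ell\ge2j+1$, and \eqref{count} gives
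$$N(f)\le k-8-8j-4m_2=k-8d+8m_1+4m_2.$$
By \eqref{val}, equality holds and $P$ has no further zeros in $\cA$ or $\cF$. Finally, $2m_1+m_2$ takes every integer value from $0$ to $2d-2$. Together with \eqref{upper} this gives the list of values of $N(f)$.
\end{proof}

\begin{corollary}\label{cor:arc}
Let $f$ be real and nonzero, and suppose that $p_f$ has $d-1$ distinct zeros on $\cA$. Then the zeros of $p_f$ are as described in Theorem \ref{th:main}. Moreover $p_f(i)=0$ if and only if $2\mid h$, and $p_f(\rho)=0$ if and only if $3\mid h$.
\end{corollary}

\begin{proof}
We must have $m_1=d-1$, so the zeros on $\cA$ are simple, and equality holds in \eqref{upper} and \eqref{lower}. Thus $m_2=\kappa=0$, $\mu=\ell=1$ and $\nu+\ell=g$. From \eqref{kappa} and $s\not\equiv h\bmod3$ we get $v=v_0$, and $s=1$ or $0$ according as $3$ divides $h$ or not. The only zero of $A$ on the ray $\arg u=2\pi/3$ is a simple one at $\omega$. By Lemma \ref{lem:gap}, the positive zeros of $A(u)/(u^3-1)$ are simple. So the zero of $p_f$ at $1$ is exactly double, and its other zeros on the arc $|\theta|<\pi/3$ are simple.
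\end{proof}

\section{Period polynomials of typical cusp forms}

We now look for zeros on $\cA$. Throughout this section $f$ is real, and we put
$$b_n=a(n)n^{1-k},\qquad \beta_n=|b_n|(n/2)^h,\qquad e_w(X)=\sum_{j=0}^w\frac{X^j}{j!}.$$
For $\Im\tau>0$ and $z\in\C$, termwise integration gives
\begin{align*}
I(\tau,z)&:=\frac{(-2\pi i)^{w+1}}{w!}\int_\tau^{i\infty}f(t)(t-z)^w\,dt\\
&\phantom{:}=\sum_{n\ge1}b_ne^{2\pi in\tau}e_w\big(2\pi in(z-\tau)\big).
\end{align*}
The same integral from $0$ to $i\infty$ is $R(z)=\sum_{j=0}^w(2\pi iz)^jL_f(w+1-j)/j!$. We split it at $\tau$ and substitute $t\mapsto-1/t$ in the first part. This gives the classical formulas
\begin{equation}\label{split}
R(z)=I(\tau,z)-z^wI(-1/\tau,-1/z),\qquad 2i\,p_f(z)=R(z)-R(-z).
\end{equation}
For $z=e^{i\theta}$ with $0<\theta\le\pi/2$ we write
$$\eta=2\pi\sin\theta,\qquad\xi=2\pi(1-\cos\theta),$$
so that $\eta+i\xi=2\pi i(1-z)$, and we define
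\begin{equation}\label{H}
H(\theta)=\sum_{n\ge1}b_ne^{-n\eta}\big(e_w(2n\eta)e^{in\xi}-e^{-in\xi}\big).
\end{equation}

\begin{lemma}\label{lem:exact}
We have $z^{-h}p_f(z)=-\Im\big(z^{-h}H(\theta)\big)$.
\end{lemma}

\begin{proof}
If $|\tau|=|z|=1$, then $I(-1/\tau,-1/z)=\overline{I(\tau,z)}$, because the $b_n$ are real. So \eqref{split} gives $z^{-h}R(\pm z)=2i\Im\big(z^{-h}I(\tau,\pm z)\big)$. Take $\tau=z$ for the upper sign and $\tau=-\bar z$ for the lower sign, and note that $H(\theta)=I(-\bar z,-z)-I(z,z)$.
\end{proof}

At $\theta=\pi/3$ and $\theta=\pi/2$ we have $\xi=\pi$ and $\xi=2\pi$, so $H$ is real at both ends of $\cA$.

\begin{lemma}\label{lem:wind}
Suppose that $H$ has no zero on $[\pi/3,\pi/2]$ and that its argument changes by $+\pi$ over this interval. Then $p_f$ has $d-1$ distinct zeros on $\cA$. The hypothesis holds if $|H(\theta)e^{-\eta-i\xi}-b_1|<|b_1|$ throughout the interval.
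\end{lemma}

\begin{proof}
For some integer $j$, the function $(h\theta-\arg H(\theta))/\pi$ goes from $j+h/3$ to $j+h/2-1$. By \eqref{dim} it takes at least $d-1$ integer values in the open interval, and each gives a zero by Lemma \ref{lem:exact}. Under the last condition, $He^{-\eta-i\xi}/b_1$ stays in the right half plane and is real at both ends, so $\arg H$ changes by the same amount as $\xi$.
\end{proof}

We will use the elementary inequalities
\begin{equation}\label{elem}
|e_w(X)|\le(n/2)^h\exp\big(|X|\sqrt{2/n}\,\big),\qquad(\sqrt n-\sqrt2)^2\ge\frac n3-1,
\end{equation}
valid for $n\ge2$. The first is the case $\lambda=\sqrt{n/2}$ of $|e_w(X)|\le\lambda^we^{|X|/\lambda}$ for $\lambda\ge1$. In the second, the two sides differ by $(\sqrt{2n/3}-\sqrt3)^2$.

\begin{lemma}\label{lem:est}
Let $k\ge24$ and $\pi/10\le\theta\le\pi/2$. For $n\ge2$, the $n$th term of \eqref{H} has modulus at most $1.001\,\beta_ne^{2\eta-\eta(\sqrt n-\sqrt2)^2}$, and
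\begin{equation}\label{est}
|He^{-\eta-i\xi}-b_1|\le|b_1|\big(e^{-2\eta}+9\cdot10^{-5}e^\eta\big)+1.001\,e^\eta\sum_{n\ge2}\beta_ne^{-\eta(\sqrt n-\sqrt2)^2}.
\end{equation}
If $a(1)=1$ and \eqref{hyp} holds, the right side is at most
$$E(\theta):=e^{-2\eta}+e^\eta/450,$$
and for $\theta\ge\pi/3$ it is less than $0.7$.
\end{lemma}

\begin{proof}
Here $\eta>1.9$, so \eqref{elem} gives $e_w(2n\eta)+1\le1.001\,(n/2)^he^{2\eta\sqrt{2n}}$. This is the bound for the $n$th term. For $n=1$ we use
$$0\le e^{2\eta}-e_w(2\eta)\le(2/3)^{w+1}e^{3\eta},\qquad(2/3)^{23}<9\cdot10^{-5},$$
and \eqref{est} follows.

If $a(1)=1$, then \eqref{hyp} says that $\beta_n\le2^{-11}\sigma_0(n)/\sqrt n$. For $n\ge4$ we use $\sigma_0(n)\le\sqrt{3n}$ and \eqref{elem}, and for $n=3$ we use $(\sqrt3-\sqrt2)^2>1/10$. The sum in \eqref{est} is then at most $2^{-11}K(\eta)$, where
$$K(\eta)=\sqrt2+\frac2{\sqrt3}e^{-\eta/10}+\frac{\sqrt3}{e^{\eta/3}-1}.$$
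This function is decreasing and $K(1.9)<4.33$, which gives the bound $E(\theta)$. For $\theta\ge\pi/3$ we have $5.44<\eta\le2\pi$. Since $K(5.44)<2.43$, the right side of \eqref{est} is then below $e^{-10}+0.00128\,e^{2\pi}<0.7$.
\end{proof}

The next lemma describes what happens when the second term of \eqref{H} competes with the first. Let $J$ be the open interval $(-\cosh\pi\sqrt3,\ \cosh2\pi)$.

\begin{lemma}\label{lem:limit}
Let $f$ run through a sequence of real cusp forms with $k\to\infty$, $b_1\to x$ and $b_2\to y\ne0$, such that $\sum_{n\ge2}\beta_ne^{-n}$ is bounded. If $-x/(2y)\in J$, then eventually $N(f)<k-8$. If $-x/(2y)$ is not in the closure of $J$, then eventually $N(f)=k-8$.
\end{lemma}

\begin{proof}
The function $\cos2\pi z$ is real exactly when $z$ is real or $2\Re z\in\Z$. Hence the real values it takes on the open unit disc form $J$, and those it takes on the closed disc form the closure of $J$.

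Since $\beta_n\ll e^n$, we have $b_n\to0$ for each fixed $n\ge3$. By \eqref{elem}, the $n$th term of $I(i,z)$ is $O\big(\exp(n-2\pi n+2\pi|z-i|\sqrt{2n})\big)$. So $I(i,z)\to xe^{2\pi iz}+ye^{4\pi iz}$ locally uniformly in $\C$. By \eqref{split} with $\tau=i$,
$$p_f(z)\to(x+2y\cos2\pi z)\sin2\pi z$$
uniformly on each circle $|z|=r$ with $0<r<1$, and hence inside it. If $-x/(2y)\in J$, the limit has more than three zeros in the open unit disc. By Hurwitz's theorem so does $p_f$ for large $k$, and then $N(f)<w-6=k-8$.

In the second case, Lemma \ref{lem:est} and \eqref{elem} show that the $n$th term of $H$ is $O(e^{-0.8n})$ on $[\pi/3,\pi/2]$. So, uniformly on this interval,
$$H(\theta)\to e^{\eta+i\xi}\,(1-e^{-2\eta-2i\xi})\,(x+2y\cos2\pi z).$$
The argument of the first factor changes by $\pi$, and that of the second by $0$. The third factor has no zero in the closed unit disc, and it is real on the broken line through $\rho,\frac12,0,i$. So its argument also changes by $0$ along the arc. The change in $\arg H$ is a multiple of $\pi$, so it equals $\pi$ for large $k$. Now apply Lemma \ref{lem:wind} and Corollary \ref{cor:arc}.
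\end{proof}

Let $f_1,\dots,f_d$ be the normalized Hecke eigenforms in $\cS_k$, with Fourier coefficients $\lambda_j(n)n^{(k-1)/2}$. They form an orthogonal basis of the real forms, and $|\lambda_j(n)|\le\sigma_0(n)$. Put
$$\omega_j=\frac{\|f_j\|^{-2}}{\sum_i\|f_i\|^{-2}},\qquad\gamma_n=\sum_j\omega_j\lambda_j(n),\qquad\delta=2^{(1-k)/2}.$$
By the Petersson formula \cite[Chapter 14]{IK}, as $k\to\infty$,
\begin{equation}\label{pet}
\gamma_2\to0,\qquad\sum_j\omega_j\lambda_j(2)^2\to1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $k<24$, then $d=1$ and Corollary \ref{cor:arc} applies at once. If $k\ge24$, then \eqref{hyp} forces $a(1)\ne0$, and we may take $a(1)=1$. Lemmas \ref{lem:est} and \ref{lem:wind} give $d-1$ distinct zeros on $\cA$, so the corollary applies again.

For the last statement take $f=\delta^{-1}\sum_j\omega_j(\delta+\lambda_j(2)-\gamma_2)f_j$. Then $b_1=1$, and $b_2\to1$ by \eqref{pet}. By \eqref{pet} and the Cauchy--Schwarz inequality, for large $k$ and all $n$,
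$$|a(n)|\le\sqrt2\,\delta^{-1}\sigma_0(n)n^{(k-1)/2}=2^{k/2}\sigma_0(n)n^{(k-1)/2}.$$
In particular $\beta_n\le2\sigma_0(n)$. Since $-\frac12\in J$, Lemma \ref{lem:limit} gives $N(f)<k-8$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
Since $N(f)$ is unchanged by scaling, we may take $f=\delta^{-1}\sum_j\sqrt{\omega_j}X_jf_j$ with independent standard normal variables $X_j$. Put $\Lambda_n=\sum_j\sqrt{\omega_j}X_j\lambda_j(n)$. Then
$$b_1=\Lambda_1/\delta,\qquad b_2=\Lambda_2,\qquad\beta_n=|\Lambda_n|\sqrt{2/n}.$$
The variable $\Lambda_1$ is standard normal. The centered Gaussian variables $Y_n=\Lambda_n-\gamma_n\Lambda_1$ are jointly independent of it. Their variances are at most $\sigma_0(n)^2$, and that of $Y_2$ tends to $1$ by \eqref{pet}. In particular $Z=\sum_{n\ge2}|Y_n|e^{-n}$ has bounded second moment.

Let $q_k(x)$ be the probability that $N(f)\ne k-8$, given that $b_1=x$. Under this condition
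$$b_2=Y_2+O(\delta|x|),\qquad\sum_{n\ge2}\beta_ne^{-n}\le Z+O(\delta|x|).$$
On $[\pi/3,\pi/2]$ the right side of \eqref{est} is therefore at most $0.05|x|+O(Z+\delta|x|)$. By Lemma \ref{lem:wind} and Corollary \ref{cor:arc}, for large $k$ the event $N(f)\ne k-8$ implies $Z\gg|x|$. Chebyshev's inequality gives $q_k(x)\ll\min(1,x^{-2})$, uniformly for large $k$.

Now fix $x$ and $M>1$. Consider the event that $Z\le M$, that $1/M\le|Y_2|\le M$, and that $-x/(2Y_2)$ is at distance at least $1/M$ from the ends of $J$. Its probability tends to $1$ as $M\to\infty$, uniformly for large $k$. On this event, once $k$ is large in terms of $x$ and $M$, we have $N(f)\ne k-8$ if and only if $-x/(2Y_2)\in J$. Otherwise a sequence of counterexamples along which $Y_2$ converges would contradict Lemma \ref{lem:limit}. Thus $q_k(x)\to\Pr(-x/(2Y)\in J)$, where $Y$ is standard normal.

The integral of this limit over $x$ is $2|J|\,\mathbb E|Y|=2|J|\sqrt{2/\pi}$, where $|J|$ is the length of $J$. By dominated convergence,
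$$\Pr\big(N(f)\ne k-8\big)=\frac\delta{\sqrt{2\pi}}\int_{-\infty}^\infty q_k(x)e^{-\delta^2x^2/2}\,dx\sim\frac{2|J|\delta}\pi,$$
which is the stated formula.
\end{proof}

\section{Period polynomials of Hecke eigenforms}

Let $f\in\cS_k$ be a normalized Hecke eigenform. We need the following consequence of the period theorem of Manin \cite{M} and Shimura \cite[Theorem 1]{Sh}. The numbers $\pi^{2j}L_f(w-2j)/L_f(w)$, $0\le j<h$, are algebraic, and each $\sigma\in\operatorname{Gal}(\overline\Q/\Q)$ maps them to the corresponding numbers for the conjugate eigenform $f^\sigma\in\cS_k$. So the zeros of $p_f$ are algebraic, and $\sigma$ maps them to the zeros of $p_{f^\sigma}$.

Call $r$ an \emph{order in weight $k$} if, for some eigenform $f\in\cS_k$, the square of a zero of $p_f$ is a primitive $r$th root of unity. Since the polynomials are odd, we obtain

\begin{lemma}\label{lem:galois}
If $r$ is an order in weight $k$ and $\gcd(a,r)=1$, then $p_f(e^{\pi ia/r})=0$ for some normalized eigenform $f\in\cS_k$.
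\end{lemma}

We exclude the orders $r\ge4$ in three steps.

\begin{lemma}\label{lem:large}
If $k\ge24$, no $r\ge11$ is an order in weight $k$.
\end{lemma}

\begin{proof}
Let $f$ be a normalized eigenform, and write
$$p_f(z)=2\pi z\sum_j(-1)^jc_jz^{2j},\qquad c_j=\frac{(2\pi)^{2j}}{(2j+1)!}L_f(w-2j).$$
For $2j+1<h$, Deligne's bound gives
\begin{equation}\label{L}
|L_f(w-2j)-1|\le\zeta(h-2j-\tfrac12)^2-1.
\end{equation}
So the sum of $|c_j|$ over these $j$ is at most $\zeta(\frac32)^2\sinh(2\pi)/(2\pi)<300$. As $p_f$ is self-reciprocal and $p_f(1)=0$, it follows that $|c_j|<600$ for every $j$. Since $h\ge11$, the right side of \eqref{L} is less than $0.025$ for $j\le2$, and less than $1$ for $j\le4$.

Let $\theta=\pi/r$, $z=e^{i\theta}$ and $x=4\sin^2(\theta/2)$. Then $x<(\pi/11)^2$, so $x<1/12$ and $4\pi^2x<3.24$. The numbers $t_j=c_jx^j$ are positive for $j\le4$, and the bounds above give
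$$t_0>0.975,\qquad t_1+3t_2+5t_3+7t_4<0.9,\qquad\sum_{j\ge5}(2j+1)|t_j|<0.03.$$
Put $S=\sum_jt_je^{ij\theta}$. We have $|\sin(n\theta/2)|\le n\sin(\theta/2)$ for $n\ge1$, and $\sin((j+\frac12)\theta)>0$ for $j\le4$. Therefore
\begin{align*}
\Im(e^{-i\theta/2}S)&<(-0.975+0.9+0.03)\sin(\theta/2)<0,\\
\Im(e^{i\theta/2}S)&>(0.975-0.03)\sin(\theta/2)>0.
\end{align*}
Hence $S\ne0$ and $|\arg S|<\theta/2$.

On the other hand $z-1=i\sqrt x\,e^{i\theta/2}$, so $p_f(z-1)=2\pi(z-1)S$. By \eqref{rel},
$$z^{-h}p_f(z)=2\Re\big(z^{-h}p_f(z-1)\big)=-4\pi\sqrt x\,\Im\big(e^{-i(h-1/2)\theta}S\big).$$
If $p_f(z)=0$, then $\arg S\equiv(h-\frac12)\theta\bmod\pi$. Since $\pi=r\theta$, this makes $\arg S$ an odd multiple of $\theta/2$, which is impossible. The claim follows from Lemma \ref{lem:galois}.
\end{proof}

\begin{lemma}\label{lem:small}
If $k\ge24$, no $r$ with $4\le r\le10$ is an order in weight $k$.
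\end{lemma}

\begin{proof}
Suppose that $r$ is an order. By Lemmas \ref{lem:galois}, \ref{lem:exact} and \ref{lem:est},
\begin{equation}\label{test}
|\sin(h\theta-\xi)|\le E(\theta)
\end{equation}
for every $\theta=\pi a/r$ in $[\pi/10,\pi/2]$ with $\gcd(a,r)=1$. For $\theta=\pi/r$ this says that $\xi/\theta$ is within $\theta^{-1}\arcsin E(\theta)$ of an integer congruent to $h$ modulo $r$. The table gives $\xi/\theta=2r(1-\cos(\pi/r))$ to two decimals, and an upper bound for $\theta^{-1}\arcsin E(\theta)$.
$$\begin{array}{c|ccccccc}
r&4&5&6&7&8&9&10\\ \hline
\xi/\theta&2.34&1.91&1.61&1.39&1.22&1.09&0.98\\
\text{bound}&0.25&0.15&0.11&0.09&0.09&0.10&0.12
\end{array}$$
This excludes $r=4,6,7,8$. For $r=5,9,10$ it determines $h$ modulo $r$, and then \eqref{test} fails at a second conjugate:
$$\begin{array}{c|c|c|c|c|c}
r&h\bmod r&\theta&\xi/\pi&|\sin(h\theta-\xi)|&E(\theta)\\ \hline
5&2&2\pi/5&1.382&>0.96&<0.88\\
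9&1&2\pi/9&0.468&>0.69&<0.13\\
10&1&3\pi/10&0.824&>0.99&<0.36
\end{array}$$
So none of these $r$ is an order.
\end{proof}

\begin{lemma}\label{lem:low}
If $k<24$, no $r\ge4$ is an order in weight $k$.
\end{lemma}

\begin{proof}
Here $d=1$. By Corollary \ref{cor:arc},
$$p_f(z)=z(z^2-1)^2(z^2-4)(4z^2-1)\,Q(z),$$
where $Q$ is even and self-reciprocal of degree $k-12$. It is divisible by $z^2+1$ for $k=18,22$, and by $z^4+z^2+1$ for $k=20$. In the second relation of \eqref{rel} we compare the coefficients of $z^{w-2}$, and we also put $z=3$. This gives
$$9Q(1)=(w-1)Q(0),\qquad Q(3)=2^{k-12}Q(3/2).$$
These conditions determine $Q$ up to a constant. For $k=12$ it has no zeros. For $k=16,18,20,22$ its remaining zeros are given, in terms of $t=z^2+z^{-2}$, by
$$9t-5,\qquad6t-7,\qquad27t-37,\qquad90t^2-119t-27$$
respectively. These polynomials are primitive and irreducible over $\Q$ (the last has discriminant $23881$, which is not a square), and none is monic. So $t$ is not an algebraic integer, and $z$ is not a root of unity.
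\end{proof}

\begin{proof}[Proof of Theorem \ref{th:roots}]
By Lemmas \ref{lem:large}, \ref{lem:small} and \ref{lem:low}, a root of unity at which $p_f$ vanishes is one of $\pm1,\pm i,\pm\rho,\pm\bar\rho$. By Theorem \ref{th:main}, Corollary \ref{cor:arc} applies to $f$ and tells us which of these occur.

Now let $\alpha\ne0,\pm2$ be a zero of $p_f$ which is an algebraic integer. Each conjugate of $\alpha$ is a zero of some $p_{f^\sigma}$ and differs from $0,\pm\frac12,\pm2$, so it has modulus one by Theorem \ref{th:main}. By Kronecker's theorem, $\alpha$ is a root of unity.
\end{proof}

\begin{thebibliography}{KMRX}

\bibitem[Ch]{Ch} S. Choi, \emph{The zeros of odd period polynomials for newforms on $\Gamma_0(2)$}, Ramanujan J. \textbf{62} (2023), 761--779.

\bibitem[CFI]{CFI} J.B. Conrey, D.W. Farmer and \"O. Imamoglu, \emph{The nontrivial zeros of period polynomials of modular forms lie on the unit circle}, Int. Math. Res. Not. (2013), no. 20, 4758--4771.

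\bibitem[CR]{CR} W. Craig and W. Raji, \emph{The Riemann Hypothesis for period polynomials of cusp forms}, arXiv:2305.03951.

\bibitem[D]{D} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[ER]{ER} A. El-Guindy and W. Raji, \emph{Unimodularity of zeros of period polynomials of Hecke eigenforms}, Bull. London Math. Soc. \textbf{46} (2014), 528--536.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[J]{J} S. Jin, \emph{Jacobi endpoint pencils and sharp interlacing for centered binomial samples}, arXiv:2608.08714.

\bibitem[JMOS]{JMOS} S. Jin, W. Ma, K. Ono and K. Soundararajan, \emph{Riemann hypothesis for period polynomials of modular forms}, Proc. Natl. Acad. Sci. USA \textbf{113} (2016), 2603--2608.

\bibitem[KMRX]{KMRX} G. Ko, J. Mackenzie, E. Ross and H. Xue, \emph{Zeros of even and odd period polynomials}, arXiv:2408.05670.

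\bibitem[KMX]{KMX} G. Ko, J. Mackenzie and H. Xue, \emph{Interlacing of zeros of odd period polynomials}, preprint, 2024.

\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Modular forms with rational periods}, in Modular Forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem[M]{M} Yu.I. Manin, \emph{Periods of parabolic forms and $p$-adic Hecke series}, Math. USSR Sbornik \textbf{21} (1973), 371--393.

\bibitem[MSW]{MSW} M.R. Murty, C. Smyth and R.J. Wang, \emph{Zeros of Ramanujan polynomials}, J. Ramanujan Math. Soc. \textbf{26} (2011), 107--125.

\bibitem[RSD]{RSD} F.K.C. Rankin and H.P.F. Swinnerton-Dyer, \emph{On the zeros of Eisenstein series}, Bull. London Math. Soc. \textbf{2} (1970), 169--170.

\bibitem[Sh]{Sh} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. \textbf{229} (1977), 211--221.

\end{thebibliography}

\end{document}
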